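# A half-ADHM construction for non-Abelian vortices in SO(N), USp(N) and other gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space of BPS vortex moduli matrices in $SO(N)\times U(1)$ and $USp(N)\times U(1)$ gauge theories is constructed for every winding number as an explicit finite-dimensional Kähler quotient. The data are the Hanany–Tong matrices and the meson polynomial, related by one residue equation. The space is shown to be smooth and its Betti numbers are computed. For $SO(N)$ it has exactly two connected components, which resolve the two irreducible components of the space of meson polynomials. The quotient and the Betti numbers extend to any semisimple group and any faithful representation. As an application, the $E_6$ and $E_7$ vortices with the smallest winding allowed by topology are found not to exist.

## 1 Introduction

Much of our understanding of the non-Abelian vortices of $U(N)$ theories [1,2] rests on a finite-dimensional description of their moduli space. Hanany and Tong [1] obtained it from D-branes, as a Kähler quotient of two matrices $(Z,\psi)$. This "half-ADHM" construction was later derived from the moduli matrix [3]. It treats all winding numbers at once.

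For orthogonal groups the picture is less complete. Ferretti, Gudnason and Konishi [4] constructed axially symmetric vortices in $SO(N)\times U(1)$ theories, together with their color-flavor orbits. For $N=2n$ the minimal vortices fill two copies of $SO(2n)/U(n)$. The moduli space at higher winding, which is needed for the correspondence with regular monopoles, was left open.

Eto et al. [5] then formulated the problem for any group $G'\times U(1)$, as a nonlinear constraint on a holomorphic matrix modulo an infinite-dimensional group. For $SO$ and $USp$ the constraint was solved patch by patch for minimal and doubly wound vortices in [6], where the dimension was also found from an index theorem. Worldsheet actions on some orbits were derived in [7]. To our knowledge, neither a half-ADHM construction for these groups nor the global structure of the full moduli space at general winding has been obtained.

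In this article we give both. The idea is to regard an $SO(N)$ vortex of winding $k$ as a $U(N)$ vortex of winding $kN/2$, supplemented by its meson field. The compatibility of the two turns out to be *linear* in the meson, and can be written as the vanishing of a residue.

Several related constructions should be mentioned. Half-ADHM data for quivers of unitary groups are given in [9]. Bryan and Vakil [10] describe based maps to Lagrangian and orthogonal Grassmannians by quivers; in gauge theory terms, it is the flavor group that is symplectic or orthogonal there. The symplectic Quot scheme of [11] is a compact-curve analogue of the subspace of *local* $USp$ vortices. The relation of Hecke modifications to the dual group is explained in [13], and their relation to $U(N)$ vortices in [12]. We use these last ideas in Section 5.

As in [5,6], "moduli space" means the space of moduli matrices. Its identification with solutions of the field equations rests on existence and uniqueness for the master equations, which is assumed in [5,6] and proved in [14] under a stability hypothesis that our models do not in general satisfy. We do not address that analytic question, and none of the proofs below depends on it.

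Section 2 fixes the model. In Section 3 we derive the quotient for $SO(N)$ and $USp(N)$ and prove that it is smooth. Other groups are treated in Section 4. Section 5 deals with topology, lumps and the dual group.

## 2 The model

Take $G'=SO(N)$ with $N\ge3$, or $G'=USp(N)$ with $N$ even, and let $n=\lfloor N/2\rfloor$. We use the same symbol for a compact group and its complexification. The invariant tensor is

$$J=\begin{pmatrix}0&1_n\\ \epsilon 1_n&0\end{pmatrix},\qquad J^T=\epsilon J,$$

with $\epsilon=+1$ for $SO$ and $\epsilon=-1$ for $USp$. For odd $N$ a diagonal entry $1$ is appended.

There are $N$ flavors, forming a color-flavor matrix $q$, and the vacuum is $\langle q\rangle=v\,1_N/\sqrt N$. In the conventions of [5] the BPS equations read

$$\bar{\mathcal D}q=0,\qquad F^0_{12}=\frac{e^2}{\sqrt{2N}}\big(\mathrm{Tr}\,qq^\dagger-v^2\big),\qquad F^a_{12}t^a=\frac{g^2}{4}\big(qq^\dagger-J^\dagger(qq^\dagger)^TJ\big).$$

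The first is solved by $q=S^{-1}H(z)$, where $S$ takes values in the complexified gauge group and the moduli matrix $H$ is entire. The other two become the master equations for $SS^\dagger$.

For a vortex of tension $\pi v^2k$, the boundary condition [5,6] says that the meson and the baryon are polynomials of the form

$$M(z)\equiv H^TJH=\sum_{j=0}^kM_jz^j,\quad M_k=J,\qquad \det H=z^d+\dots,\qquad d\equiv\frac{kN}{2}. \tag{2.1}$$

The integer $k\ge1$ is the $N_0$ of [4]. It is even when $N$ is odd. The moduli space is

$$\mathcal M_k=\{H \text{ obeying (2.1)}\}\,/\,\big(H\sim V(z)H\big),$$

where $V$ is an entire function with values in $G'$. The coefficients $M_j=\epsilon M_j^T$, $j<k$, range over a vector space $\mathcal A$ of dimension $kN(N+\epsilon)/2=d(N+\epsilon)$.

The axially symmetric solutions of [4] correspond to the *special points*

$$H=\mathrm{diag}\big(z^{n_1^+},\dots,z^{n_n^+},z^{n_1^-},\dots,z^{n_n^-}\big),\qquad n_a^++n_a^-=k,\quad n_a^\pm\ge0, \tag{2.2}$$

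with a further entry $z^{k/2}$ for odd $N$. Their non-Abelian flux is $\lambda_a=(n_a^+-n_a^-)/2$.

## 3 Vortices in the SO(N)×U(1) and USp(N)×U(1) theories

### 3.1 The residue equation

We first recall the $U(N)$ construction [1,3,15]. Let $Z$ be a $d\times d$ matrix and $\psi$ a $d\times N$ matrix. The pair is *cyclic* if the columns of the matrices $Z^j\psi$ span $\mathbb C^d$. The group $GL(d)$ acts freely on cyclic pairs by $(Z,\psi)\to(gZg^{-1},g\psi)$. The quotient $\mathcal U$ is a smooth variety of dimension $dN$. For any $r>0$ it is also the space of solutions of

$$[Z,Z^\dagger]+\psi\psi^\dagger=r\,1_d \tag{3.1}$$

modulo $U(d)$.

Write $R=\mathbb C[z]$. The points of $\mathcal U$ correspond one-to-one to the submodules of $R^N$ of codimension $d$, through

$$\Lambda=\Big\{u=\sum_ju_jz^j\in R^N:\ \sum_jZ^j\psi u_j=0\Big\}.$$

Conversely, $\mathbb C^d=R^N/\Lambda$, and $Z$ is multiplication by $z$. One has $\Lambda=AR^N$ for a polynomial matrix $A$ with $\det A=\det(z-Z)$. Locally on $\mathcal U$, $A$ can be chosen holomorphically.

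Now introduce the $(N+d)\times N$ matrix

$$\chi(z)=\begin{pmatrix}1_N\\ (z-Z)^{-1}\psi\end{pmatrix}.$$

Such resolvents are familiar from the theory of matrix polynomials [16]. For $u\in R^N$, the vector $(z-Z)^{-1}\psi u$ differs from $(z-Z)^{-1}\sum_jZ^j\psi u_j$ by a polynomial. Because of the top block of $\chi$, it follows that a rational vector $u$ has $\chi u$ polynomial exactly when $u\in\Lambda$.

Let $L$ be the $R$-module generated by the rows of $\chi$. It is free of rank $N$, so it is generated by the rows of $C^{-1}$ for some invertible rational matrix $C$. The preceding remark says that $CR^N=\Lambda$, so we can take $C=A$. Thus there are polynomial matrices $P_1,P_2$ with

$$\chi=P_1A^{-1},\qquad A^{-1}=P_2\,\chi. \tag{3.2}$$

Let $T(z)$ be a polynomial with values in $(\mathbb C^N)^{\otimes p}$, and let $\mathrm{Res}$ denote the coefficient of $1/z$ in the expansion at infinity. By (3.2), $(A^{-1})^{\otimes p}T$ is polynomial if and only if $\chi^{\otimes p}T$ is.

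To test the latter condition, let $Y$ be the vector space spanned by all polynomials and the components of $\chi^{\otimes p}T$. A component with all its indices in the top block is a polynomial. Any other component contains a row of $(z-Z)^{-1}\psi$, and

$$z\,(z-Z)^{-1}\psi=Z\,(z-Z)^{-1}\psi+\psi\,1_N$$

shows that $z$ times this component is a constant linear combination of components. Hence $zY\subset Y$. If $\mathrm{Res}$ vanishes on $Y$, then $\mathrm{Res}\,z^jy=0$ for all $y\in Y$ and $j\ge0$, so every $y$ is a polynomial. We conclude that

$$(A^{-1})^{\otimes p}T\ \text{is polynomial}\iff\chi^{\otimes p}T\ \text{is polynomial}\iff\mathrm{Res}\,\chi^{\otimes p}T=0. \tag{3.3}$$

### 3.2 Matrix equations for the vortices

Start from a moduli matrix $H$. Let $\mathcal O$ be the ring of entire functions, and set

$$\Lambda=R^N\cap H^T\mathcal O^N.$$

The determinant $D=\det H$ is a polynomial of degree $d$. The module $H^T\mathcal O^N$ contains $D\mathcal O^N$, and $\mathcal O^N/D\mathcal O^N=R^N/DR^N$. By the Smith normal form at each zero of $D$, the quotient $\mathcal O^N/H^T\mathcal O^N$ has dimension $d$. Therefore $\Lambda$ has codimension $d$ and generates $H^T\mathcal O^N$ over $\mathcal O$.

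So $H^T=AB$, with $B$ entire and invertible. The matrix $A^{-1}MA^{-T}=BJB^T$ is both rational and entire, hence polynomial. By (3.3),

$$\mathrm{Res}\;\chi(z)\,M(z)\,\chi(z)^T=0. \tag{3.4}$$

Neither $\Lambda$ nor $M$ changes under $H\to VH$.

Conversely, let a cyclic pair and $M\in\mathcal A$ obey (3.4). Then $K=A^{-1}MA^{-T}$ is polynomial. Its determinant $\det M/(\det A)^2$ has degree $kN-2d=0$, so $\det K=\det J$.

Choose a constant matrix $B(0)$ with $B(0)JB(0)^T=K(0)$ and $\det B(0)=1$. For $SO(N)$ the sign of the determinant can be adjusted by a reflection. For $USp(N)$ it is automatic, because $\mathrm{Pf}\,M=\det A\;\mathrm{Pf}\,K$ gives $\mathrm{Pf}\,K=\mathrm{Pf}\,J$. Then solve the linear equation

$$\partial_zB=\tfrac12(\partial_zK)K^{-1}B. \tag{3.5}$$

The coefficient is polynomial and traceless, so $B$ is entire and $\det B=1$. Using $K^T=\epsilon K$ one finds $\partial_z(B^{-1}KB^{-T})=0$, so that $K=BJB^T$ everywhere. Thus

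$$H=(AB)^T$$

obeys (2.1) and reproduces the given $\Lambda$ and $M$.

Finally, suppose that $H$ and $H'$ give the same $\Lambda$ and $M$. Equality of the $\Lambda$'s implies $H'=VH$, with $V$ entire and invertible. Equality of the mesons implies $V^TJV=J$, and (2.1) implies $\det V=1$. The two matrices are therefore equivalent.

Both maps are holomorphic in families, since $A$ and $B(0)$ can locally be chosen holomorphically in the parameters. Writing out the blocks of (3.4), we have proved the following.

**Result 1.** *For every $N$ and $k$, the moduli space $\mathcal M_k$ is the space of matrices $(Z,\psi,M_0,\dots,M_{k-1})$, with $M_j^T=\epsilon M_j$ and $M_k=J$, which satisfy*

$$\boxed{\begin{aligned}
&\sum_{j=0}^{k}Z^j\psi M_j=0,\\
&\sum_{i,j\ge0,\ i+j<k}Z^i\,\psi\,M_{i+j+1}\,\psi^T\,(Z^T)^j=0,\\
&[Z,Z^\dagger]+\psi\psi^\dagger=r\,1_d,
\end{aligned}} \tag{3.6}$$

*modulo $U(d)$, where $d=kN/2$ and the $M_j$ are neutral. The moduli matrix is recovered from (3.5).*

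The eigenvalues of $Z$ are the zeros of $\det H$. At the special points (2.2), $M=Jz^k$ and $Z$ is nilpotent, with Jordan blocks of sizes $n_a^\pm$ (and $k/2$ for odd $N$).

As a check, take $k=1$, so that $d=n$. The holomorphic equations are $Z\psi J=-\psi M_0$ and $\psi J\psi^T=0$. Cyclicity forces $\psi$ to have rank $n$, so its rows span a maximal isotropic subspace. The matrix $Z$ then exists, and is unique, exactly when $\psi M_0\psi^T=0$. Hence $\mathcal M_1$ is a vector bundle over two copies of $SO(2n)/U(n)$, or over $USp(2n)/U(n)$. The base is the orientational moduli space found in [4,5].

### 3.3 Vortex moduli space

The holomorphic equations in (3.6) are not all independent. To count them, define for any polynomial matrix $T=\epsilon T^T$

$$F(T)=\mathrm{Res}\,\chi T\chi^T.$$

By (3.3), the kernel of this linear map consists of the matrices $AKA^T$ with $K=\epsilon K^T$ polynomial.

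Bring $A$ to Smith form, $\mathrm{diag}(a_1,\dots,a_N)$, with $\sum_i\deg a_i=d$. The kernel is then defined by the divisibility of $T_{ij}$ by $a_ia_j$. This imposes $(N-1)d$ conditions off the diagonal and, for $\epsilon=+1$, another $2d$ on it. So the image of $F$ always has dimension $d(N+\epsilon)$.

Polynomials of degree less than $2d$ suffice to span this image, since multiples of $\det(z-Z)^2$ lie in the kernel. The images therefore form a holomorphic vector bundle $\mathcal Q$ of rank $d(N+\epsilon)$ over the space of cyclic pairs. Equation (3.4) is the vanishing of the section $F(M)$ of $\mathcal Q$.

We now show that the derivative of this section is onto at each zero. Varying $M$ produces $F(T)$ for every $T$ of degree less than $k$. Next, for any polynomial matrix $X=\sum_jX_jz^j$, take

$$\delta\psi=\sum_jZ^j\psi X_j,\qquad\delta Z=0.$$

Then $(z-Z)^{-1}\psi X=(z-Z)^{-1}\delta\psi+P$ with $P$ polynomial. Equivalently,

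$$\chi X=\delta\chi+\begin{pmatrix}X&0\\P&0\end{pmatrix}\chi.$$

On a solution, $\chi M\chi^T$ is polynomial, so the last term does not contribute to the residue. The variation of the section is thus $F(XM+MX^T)$.

Every polynomial $T=\epsilon T^T$ is of the form $XM+MX^T$ plus terms of degree less than $k$. Indeed, a leading term $T_jz^j$ with $j\ge k$ is removed by $X=\frac12T_jJ^{-1}z^{j-k}$, and one iterates. The two kinds of variation therefore span the fiber of $\mathcal Q$. The rank of $\mathcal Q$ equals $\dim\mathcal A$, and $GL(d)$ acts freely, so we obtain:

**Result 2.** *$\mathcal M_k$ is a closed complex submanifold of $\mathcal U\times\mathcal A$, of dimension $dN=kN^2/2$ at every point.*

The dimension agrees with the index theorem of [6]. The quotient gives $\mathcal M_k$ a Kähler metric which, as in the $U(N)$ case, is not claimed to be the physical one.

### 3.4 Additional flavors

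With $N_f=N+\tilde N$ flavors, write the moduli matrix as $(H,\tilde H)$. Here $H$ obeys (2.1), and the remaining mesons are polynomials of degree less than $k$. The invariant matrix

$$\Phi=\tilde H^TH^{-T}=(\tilde H^TJH)M^{-1}$$

is rational and vanishes at infinity. The matrix $\tilde H$ is entire exactly when $\Phi A$ is polynomial, that is, when the rows of $\Phi$ lie in $L$.

The elements of $L$ that vanish at infinity form a space of dimension $d$. By cyclicity, the rows of $(z-Z)^{-1}\psi$ are a basis of it. Hence

$$\Phi=\tilde\psi\,(z-Z)^{-1}\psi$$

for a unique $\tilde N\times d$ matrix $\tilde\psi$. Every $\tilde\psi$ is allowed, since the new mesons $\Phi M$ and $\Phi M\Phi^T$ are then entire, rational and of degree less than $k$.

The moduli space is thus a vector bundle of rank $d\tilde N$ over $\mathcal M_k$. In (3.6) one only adds $-\tilde\psi^\dagger\tilde\psi$ to the left side of the last equation.

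## 4 Vortices in theories with other gauge groups

Let $G'\subset SL(N,\mathbb C)$ be any connected semisimple group, with $N$ flavors in this representation. Choose the basis so that $G'$ is stable under transposition and has a diagonal Cartan subalgebra.

The holomorphic invariants of $H$ are generated by the components of finitely many tensors $(H^T)^{\otimes p_i}t_i$, where $t_i$ is a $G'$-invariant tensor of rank $p_i$. We include the totally antisymmetric tensor, which gives $\det H$. The values of the invariants fill a closed affine variety $\mathcal V$, defined by the classical relations among them. The group $GL(N)$ acts on $\mathcal V$. The open subset where the determinant is nonzero is the single orbit $GL(N)/G'$.

For $U(1)$ winding $\nu>0$, with all $\nu p_i$ integers, the condition of [5] is that the invariants be polynomials of the form

$$T_i(z)\equiv(H^T)^{\otimes p_i}t_i=t_i\,z^{\nu p_i}+\text{lower terms}. \tag{4.1}$$

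Put $d=\nu N$. For $SO$ and $USp$, $\nu=k/2$.

As before, $H$ determines $\Lambda$, and $H^T=AB$ with $B$ entire and invertible. The tensors $(A^{-1})^{\otimes p_i}T_i=B^{\otimes p_i}t_i$ are rational and entire. So (3.3) gives

$$T(z)\in\mathcal V\ \ \text{for all }z,\qquad\mathrm{Res}\,\chi^{\otimes p_i}T_i=0. \tag{4.2}$$

Conversely, suppose that a cyclic pair and polynomials $T_i$ with the leading terms (4.1) satisfy (4.2). Then $K_i=(A^{-1})^{\otimes p_i}T_i$ is polynomial. The point $K(z)$ lies in $\mathcal V$ away from the zeros of $\det A$, and hence everywhere. Its determinant component is a polynomial which is a ratio of two monic polynomials of degree $d$, so it equals $1$.

Thus $K$ is a holomorphic map $\mathbb C\to GL(N)/G'$. Holomorphic principal bundles over $\mathbb C$ are trivial [17], so $K$ lifts to an entire $B:\mathbb C\to GL(N)$. The matrix $H=(AB)^T$ then satisfies (4.1). Two lifts differ by an entire map into $G'$, which gives uniqueness. The same argument over a small polydisc of parameters shows that the correspondence is holomorphic in families.

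**Result 3.** *For any such $G'$, the vortex moduli space of winding $\nu$ is the space of $(Z,\psi,T_i)$, with $T_i=t_iz^{\nu p_i}+\dots$, satisfying (3.1) and (4.2), modulo $U(\nu N)$.*

These are finitely many polynomial equations in finitely many variables.

## 5 Monopoles, vortices and topology

### 5.1 Homotopy type

In this subsection $G'$ is arbitrary and $\mathcal M$ denotes the moduli space of Result 3. Let $\pi$ be the map which keeps only the invariants $T_i$.

The map $\pi$ is proper. The trace of (3.1) gives $\mathrm{Tr}\,\psi\psi^\dagger=rd$, so $\psi$ and $[Z,Z^\dagger]$ are bounded. If the invariants are bounded, so are the eigenvalues of $Z$, because $\det(z-Z)=\det H$. If $Z$ were unbounded, $Z/\|Z\|$ would accumulate at a nonzero matrix that is both normal and nilpotent, which is impossible.

Dilatations $H(z)\to s^\nu H(z/s)$, $s>0$, act on the holomorphic data by $Z\to sZ$, with $\psi$ fixed. They multiply each subleading coefficient $c$ of the invariants by a positive power $s^{w(c)}$. The function

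$$\rho=\sum_c|c|^{1/w(c)}$$

is therefore proper on $\mathcal M$ and homogeneous of degree one. Its zero set $\mathcal C$ is compact. It consists of the matrices with $T_i=t_iz^{\nu p_i}$, which are the *coaxial local vortices*.

We use a standard contraction argument [18]. Dilatations retract $\mathcal M$ by deformation onto each set $\mathcal M^{\delta}=\{\rho\le\delta\}$, $\delta>0$. The compact subvariety $\mathcal C$ has a neighborhood $\mathcal N$ that deformation retracts onto it. For small $\delta$, properness gives

$$\mathcal C\subset\mathcal M^\delta\subset\mathcal N\subset\mathcal M.$$

Both $\mathcal C\subset\mathcal N$ and $\mathcal M^\delta\subset\mathcal M$ are homotopy equivalences, and it follows that $\mathcal C\subset\mathcal M$ is one too. If $\mathcal C$ is empty, then so is $\mathcal M^\delta$ for small $\delta$, and hence so is $\mathcal M$.

The special points for general $G'$ are the matrices $z^{\nu+\lambda}$, with $\lambda$ in the Cartan subalgebra and

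$$\nu+w(\lambda)\in\mathbb Z_{\ge0}\quad\text{for all weights }w\text{ of the representation}. \tag{5.1}$$

In Appendix A we identify $\mathcal C$ with a union of Schubert varieties. It has one complex cell for each special point, of dimension

$$\ell(\lambda)=\sum_{\alpha>0}\max\{\alpha(\lambda),\,-1-\alpha(\lambda)\}, \tag{5.2}$$

where the sum is over the positive roots. This gives:

**Result 4.** *For any $G'$ and any winding, the full moduli space, including the semilocal vortices, is homotopy equivalent to the space of coaxial local vortices. It is non-empty exactly when a special point exists. Its integral homology is free, with Poincaré polynomial*

$$P(t)=\sum_{\lambda\ \text{special}}t^{2\ell(\lambda)}. \tag{5.3}$$

For $SO$ and $USp$ the sum runs over $\lambda_a\in\{-\frac k2,-\frac k2+1,\dots,\frac k2\}$, so the Euler characteristic is $(k+1)^n$. For $SO(4)$, with positive roots $\lambda_1\pm\lambda_2$, one finds

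$$P_{k=2}=(1+t^2)^2+(1+2t^2+2t^4),\qquad P_{k=3}=2\,(1+2t^2+3t^4+2t^6).$$

The first term of $P_{k=2}$ is that of the quadric $\mathbb CP^1\times\mathbb CP^1$ found in [4].

### 5.2 The $\mathbb Z_2$ parity and the lumps

The number of connected components is the number of special points with $\ell=0$. These are the points with $\alpha(\lambda)\in\{0,-1\}$ for all $\alpha>0$:

| $G'$ | $k$ even | $k$ odd |
|---|---|---|
| $SO(2n)$ | $0$ and $(-1,0,\dots,0)$ | $(-\frac12,\dots,-\frac12,\pm\frac12)$ |
| $SO(2n+1)$ | $0$ and $(-1,0,\dots,0)$ | absent |
| $USp(2n)$ | $0$ | $(-\frac12,\dots,-\frac12)$ |

So $\mathcal M_k$ has two components for $SO(N)$ and one for $USp(N)$. To identify them we describe the fibers of $\pi:\mathcal M_k\to\mathcal A$.

For $M\in\mathcal A$, consider the space

$$E_M=M^{-1}R^N/R^N,\qquad\langle u,u'\rangle=\mathrm{Res}\,u^TMu'.$$

It has dimension $2d$. The form is $\epsilon$-symmetric and nondegenerate, and multiplication by $z$ is self-adjoint.

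The matrix $A^{-1}MA^{-T}$ is polynomial exactly when $u^TMu'$ is polynomial for all $u,u'\in A^{-T}R^N$. This says that $W=A^{-T}R^N/R^N$ lies in $E_M$ and is isotropic. Therefore *$\pi^{-1}(M)$ is the set of $z$-invariant isotropic subspaces $W\subset E_M$ of dimension $d$.* Varieties of this kind also occur in the Springer theory of symmetric pairs [22].

For $\epsilon=+1$, maximal isotropic subspaces fall into two families. Two of them lie in the same family when $d-\dim(W\cap W')$ is even. Since $\mathcal A$ is contractible, the families can be labeled consistently over it, and the label is locally constant on $\mathcal M_k$. For two special points,

$$d-\dim(W\cap W')=\sum_a|n_a^--n_a'^-|.$$

The label is thus the parity $(-1)^{\sum_an_a^-}$ of [4,6]. Both values occur, so this parity distinguishes the two components.

In the strong coupling limit a vortex becomes a lump, described by its meson polynomial [8]. The map $\pi$ shows what is lost in this limit. The generalized eigenspaces of $z$ in $E_M$ are mutually orthogonal, and their dimensions are the multiplicities of the zeros of $\det M$. A subspace $W$ must be half-dimensional in each of them, so $\det M$ must be a perfect square.

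This condition is also sufficient. A generalized eigenspace of positive even dimension contains an isotropic eigenvector $u$. This is clear if there are two independent eigenvectors. Otherwise there is a single Jordan block, with eigenvalue $z_0$ say, and $u\in\mathrm{im}(z-z_0)=\ker(z-z_0)^\perp$. One then passes to $u^\perp/u$ and repeats the argument.

For $USp(N)$, $\det M=(\mathrm{Pf}\,M)^2$, so $\pi$ is onto. When $\mathrm{Pf}\,M$ has simple zeros there are $d$ eigenspaces of dimension two. A self-adjoint operator on a symplectic plane is a scalar, so $W$ is an arbitrary choice of a line in each.

For $SO(N)$, let $\mathcal A^\circ$ be the open set where $M(z)$ has corank at most one for all $z$. There each generalized eigenspace is a single Jordan block, and $W$ is unique if it exists.

Both components of $\mathcal M_k$ meet $\pi^{-1}(\mathcal A^\circ)$. To see this, deform each $2\times2$ block of a special point to

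$$\begin{pmatrix}z^{n^+}&b^+\\ b^-&z^{n^-}\end{pmatrix},\qquad\text{with meson}\quad\begin{pmatrix}2b^-z^{n^+}&z^k+b^+b^-\\ z^k+b^+b^-&2b^+z^{n^-}\end{pmatrix}.$$

Here $b^\pm\ne0$ if $n^\pm>0$, and $b^\pm=0$ otherwise. The meson block satisfies (2.1) and vanishes nowhere. Translating the blocks independently in $z$ separates the zeros of their determinants and gives a point over $\mathcal A^\circ$.

Each component is smooth and connected, hence irreducible. The proper map $\pi$ is generically one-to-one on it, hence birational onto its image. The two images have the same dimension, and they are distinct because $W$ is unique over $\mathcal A^\circ$.

**Result 5.** *For $SO(N)$ and every allowed $k\ge1$, $\mathcal M_k$ has exactly two connected components, labeled by the $\mathbb Z_2$ parity. The mesons that occur are exactly those with square determinant. They form a variety with two irreducible components, each resolved by one component of $\mathcal M_k$. For $USp(N)$, $\mathcal M_k$ is connected, every meson occurs, and the generic fiber is $(\mathbb CP^1)^{kN/2}$.*

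### 5.3 Exceptional groups

The quantization condition of [5] allows $\nu=1/3$ for $E_6$ in the $\mathbf{27}$ and $\nu=1/2$ for $E_7$ in the $\mathbf{56}$. These are listed there as the minimal windings.

In terms of simple roots, with a suitable numbering, the lowest weights of the two representations are

$$-\tfrac13(2,3,4,6,5,4),\qquad-\tfrac12(2,3,4,6,5,4,3).$$

By a Weyl transformation a special point can be taken dominant, so that all $\alpha_i(\lambda)$ are non-negative integers. If $\lambda\ne0$, condition (5.1) for the lowest weight requires $\nu\ge2/3$ for $E_6$ and $\nu\ge1$ for $E_7$. If $\lambda=0$, it requires $\nu$ to be an integer.

By Result 4, *the $E_6$ moduli space with $\nu=1/3$ and the $E_7$ moduli space with $\nu=1/2$ are empty.* This excludes semilocal as well as local moduli matrices. The minimal windings are $2/3$ and $1$, attained by a minuscule coweight and by $\lambda=0$, respectively.

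### 5.4 Monopoles and the dual group

By Appendix A, the irreducible components of $\mathcal C$ are the Schubert varieties $X_\lambda$ of the maximal dominant special points. The set of special points is Weyl invariant, so a point is not maximal if adding a positive coroot gives another special point. Write $e_a$ for the unit flux vectors.

- For $SO(2n)$, a dominant point with $\lambda_{n-1}<k/2$ can be raised by $e_{n-1}+e_n$. The remaining points are $(\frac k2,\dots,\frac k2,j)$ with $|j|\le k/2$. Their varieties all have dimension $kn(n-1)/2$, so there are $k+1$ irreducible components.
- For $SO(2n+1)$ with $k=2m$, raising by $e_a+e_b$ or $2e_a$ leaves only $(m,\dots,m)$ and $(m,\dots,m,m-1)$. These have opposite parity and give two components, of dimensions $mn^2$ and $mn^2-1$.
- For $USp(2n)$, raising by $e_a$ leaves only $(\frac k2,\dots,\frac k2)$. So $\mathcal C$ is irreducible, of dimension $kn(n+1)/2$.

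The geometric Satake theorem [20] now applies, as it does to 't Hooft operators in [13]. The intersection cohomology of $X_\lambda$ is the irreducible representation, with highest weight $\lambda$, of the Goddard–Nuyts–Olive dual algebra [21].

The vortices matched in [4] to the lightest regular monopoles have $k=2$ and $\lambda=(1,0,\dots,0)$. Here $X_\lambda$ is the smooth quadric of dimension $N-2$. Its cohomology is the $\mathbf{2n}$ of $SO(2n)$ when $N=2n$, and the $\mathbf{2n}$ of $USp(2n)$ when $N=2n+1$. These are the multiplets anticipated in [4].

Result 4 shows that the ordinary cohomology of the full moduli space cannot in general play this role. For $SO(7)$ and $k=2$, the component containing $\lambda=0$ has $13$ cells, one of which has flux $(1,1,0)$. Any representation of $USp(6)$ containing that weight has dimension at least $14$. This cohomology is therefore not a dual multiplet with the fluxes as its weights.

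## 6 Conclusions

We have reduced the moduli-matrix problem for $SO(N)$ and $USp(N)$ vortices, at every winding and for any $N_f\ge N$, to the matrix equations (3.6). They show that the moduli space is smooth, and they determine its components, its homology and its relation to the lumps. The quotient and the formula for the homology hold for every semisimple gauge group.

We have not proved smoothness for groups other than $SO$ and $USp$. The action of the dual group in Section 5.4 is on cohomology, and we have not derived it as a dynamical gauge symmetry. It would be interesting to obtain (3.6) from a brane configuration, and to use it as a worldsheet theory for several strings.

## A The coaxial vortices and the affine Grassmannian

Let $G=\mathbb C^*\cdot G'\subset GL(N)$. The affine Grassmannian

$$\mathrm{Gr}_G=G(\mathbb C((z)))/G(\mathbb C[[z]])$$

embeds as a closed subspace of the space of lattices, by $g\mapsto g\,\mathbb C[[z]]^N$. We use the following standard facts [19].

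1. The orbits of $G(\mathbb C[[z]])$ are labeled by the dominant cocharacters $z^{\nu+\lambda}$. The orbit closure $X_\lambda$ is an irreducible projective variety of dimension $\sum_{\alpha>0}\alpha(\lambda)$.
2. For dominant $\lambda$ and $\lambda'$ with the same $\nu$, one has $X_{\lambda'}\subset X_\lambda$ exactly when $\lambda-\lambda'$ is a sum of positive coroots.
3. Each orbit is a disjoint union of Iwahori orbits, one through each Weyl conjugate of $z^{\nu+\lambda}$. These are affine spaces of dimension (5.2), and the boundary of each is a union of smaller ones.

We claim that $\mathcal C$ is the set of lattices in $\mathrm{Gr}_G$ that are contained in $\mathbb C[[z]]^N$ with codimension $d$.

Let $H\in\mathcal C$. For $z\ne0$, the matrix $z^{-\nu}H$ has the same invariants as the identity, so it lies in $G'$. The expansion of $H^T$ at the origin is therefore an element of $G(\mathbb C((z)))$, with regular entries and determinant $z^d$. The lattice it generates determines $\Lambda$, since $Z$ is nilpotent.

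Conversely, let $g\in G(\mathbb C((z)))$ have regular entries and a determinant vanishing to order $d$. Put $\Lambda=R^N\cap g\,\mathbb C[[z]]^N$. It has codimension $d$, $\det A=z^d$, and $g^{-1}A$ is invertible over $\mathbb C[[z]]$.

One has $g^{\otimes p_i}t_i=c_it_i$ with $c_i^N=(\det g)^{p_i}$, so $c_i$ vanishes to order $\nu p_i$. Hence $(A^{-1})^{\otimes p_i}t_iz^{\nu p_i}$ is regular at the origin. It has no other poles, so it is polynomial. By (3.3) and Result 3, $\Lambda$ defines a point of $\mathcal C$. This proves the claim.

The condition on the lattice is invariant under $G(\mathbb C[[z]])$, and on the point $z^{\nu+\lambda}$ it reduces to (5.1). Thus $\mathcal C$ is the union of the orbits of the special points. By the third fact it is a compact union of complex cells, one for each special point. Its integral homology is therefore free, with one generator in degree $2\ell(\lambda)$ for each cell.
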